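\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\T}{\top}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}

\title{A short proof of the convergence rate of\\ structural adaptation via maximum minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dalalyan, Juditsky and Spokoiny showed that their SAMM algorithm estimates the effective dimension-reduction subspace of a multi-index regression at the rate $n^{-1/2}$, up to logarithms, when the subspace has dimension at most four. We give a short, self-contained proof of their deviation bound, for every structural dimension and with the same leading constant. A self-bounding inequality handles the optimization step, and an averaging argument handles the dependence of the weights on the data. The remainder term and the exceptional probability both improve.
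\end{abstract}

\section{Introduction}

Nonparametric regression on $d$ predictors requires a sample size exponential in $d$, unless the regression function has additional structure. The multi-index model supplies such a structure. One observes
\begin{equation}\label{model}
Y_i=f(X_i)+\eps_i,\qquad f(x)=g(\Theta^\T x),\qquad i=1,\dots,n,
\end{equation}
where the $X_i$ are fixed points of the unit ball of $\RR^d$, the link $g$ is unknown, and $\Theta$ is an unknown $d\times m$ matrix with orthonormal columns. The dimension $m<d$ is known. The target is the range $\cS$ of $\Theta$, called the effective dimension-reduction (EDR) subspace, or equivalently the projector $\Pi^*=\Theta\Theta^\T$.

Inverse regression \cite{Li} estimates $\cS$ under conditions on the law of the predictors. Minimum average variance estimation \cite{Xia} and the structure-adaptive method \cite{HJS,HJPS} rely instead on local linear fits. More recent procedures are studied in \cite{KLV,YXKH,ZDDF} and surveyed in \cite{BH}.

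This paper concerns structural adaptation via maximum minimization (SAMM), introduced by Dalalyan, Juditsky and Spokoiny \cite{DJS}. The algorithm estimates $L$ averages of the gradient of $f$, fits a relaxed projector to them, and repeats $k(n)$ times with updated weights. Theorem 3.1 of \cite{DJS} (we refer throughout to the arXiv version) states that, for large $n$, its output satisfies
\begin{equation}\label{DJS}
\Pb\bigg(\sqrt{\tr(I-\widehat\Pi_n)\Pi^*}>Cn^{-\frac{2}{3\vee m}}t_n^2+\frac{2zc_0\sqrt{\mu^*}\,\sigma}{\sqrt{n(1-\zeta_n)}}\bigg)
\le Lze^{-\frac{z^2-1}{2}}+\frac{3k(n)-5}{n}.
\end{equation}
Here $t_n=O(\sqrt{\log(nL)})$ and $\zeta_n=O(t_nn^{-1/(6\vee m)})$, and the constants $c_0,\mu^*,\sigma$ are defined in Section~\ref{sec:theory}. The proof in \cite{DJS}, the only one we know, uses fifteen auxiliary statements and a coupled recursion for four error sequences. Three changes make it much shorter.

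\begin{enumerate}
\item \emph{The optimization step bounds its own error.} If the estimated averages have errors at most $e_\parallel$ along $\cS$ and $e_\perp$ across $\cS$, then the loss $\delta$ of the fitted matrix satisfies
\[
\delta\le\sqrt{\mu^*}\,(2e_\perp+\delta e_\parallel).
\]
This takes a few lines. It replaces an isotropic error bound together with a perturbation analysis of the identifiability condition, which is where $\zeta_n$ came from.
\item \emph{One invariant is enough.} The induction only has to keep the rescaled metric of the kernel weights in a fixed ball around the identity. This controls the support of the weights, the bias and the noise together. It also gives every error in closed form and includes the first iteration.
\item \emph{No discretization is needed.} The noise is controlled over that ball by averaging its gradient along segments.
\end{enumerate}

We obtain \eqref{DJS} with $\zeta_n=0$ and with $1/n$ as its last term. Two provisos are implicit in the proof in \cite{DJS}: $z$ must not be too small, and the last bandwidth must be normalized. We state them explicitly and show in Remark~\ref{rem:nec} that \eqref{DJS} is false without them.

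Several ingredients come from earlier work. The rescaling of the design and the bias and variance calculations follow \cite{HJS,HJPS,DJS}. Comparing the minimizer with the feasible point $\Pi^*$ is an idea of \cite{DJS}, and a related bound appears in \cite{DJNS}; our change is to keep $e_\perp$ and $e_\parallel$ apart. Lemma~\ref{lem:geom} condenses two lemmas of \cite{DJS}. The averaging argument is the classical proof of Morrey's inequality \cite[Chapter 7]{GT}, and the use of such integral inequalities for random processes goes back at least to \cite{GRR}. Everything needed is proved below.

Section~\ref{sec:samm} recalls the two operations that make up SAMM. Section~\ref{sec:theory} gives the algorithm, the assumptions and the result. The proof is in the Appendix.

\section{The two steps of structural adaptation}\label{sec:samm}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Frobenius norms, and $\preceq$ for the semidefinite order. Put $Q=I-\Pi^*$ and $X_{ij}=X_j-X_i$. Projectors are relaxed to the set
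\[
\cA=\{A=A^\T:\ 0\preceq A\preceq I,\ \tr A\le m\},
\]
and the loss of $A\in\cA$ is
\[
\delta(A)=\sqrt{\tr(I-A)\Pi^*}=\|(I-A)^{1/2}\Pi^*\|_2 .
\]

\subsection{Estimating gradients from an approximate projector}

Fix a kernel $K:[0,\infty)\to[0,\infty)$ that vanishes on $[1,\infty)$. Its derivative occurs in the assumptions, so we take $K$ absolutely continuous. Given $A\in\cA$ and $h,\rho>0$, let $\widehat{\nabla f}(X_i)$ be the slope $v$ that minimizes, over $(u,v)\in\RR\times\RR^d$,
\begin{equation}\label{fit}
\sum_{j=1}^n(Y_j-u-v^\T X_{ij})^2\,K\big(h^{-2}X_{ij}^\T(I+\rho^{-2}A)X_{ij}\big).
\end{equation}
When $A$ is close to $\Pi^*$, the window has width about $\rho h$ along $\cS$ and $h$ in the other directions.

\subsection{Estimating the projector from gradients}

Fix $\psi_1,\dots,\psi_L\in\RR^n$ with $|\psi_{\ell,i}|\le\bar\psi$ for all $\ell,i$, and set
\begin{equation}\label{beta}
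\beta_\ell=\frac1n\sum_{i=1}^n\psi_{\ell,i}\nabla f(X_i),\qquad
\hat\beta_\ell=\frac1n\sum_{i=1}^n\psi_{\ell,i}\widehat{\nabla f}(X_i).
\end{equation}
Every $\beta_\ell$ lies in $\cS$. The new approximation of $\Pi^*$ is any measurably chosen solution of
\begin{equation}\label{minmax}
\min_{A\in\cA}\ \max_{\ell\le L}\ \hat\beta_\ell^\T(I-A)\hat\beta_\ell .
\end{equation}

\section{Theoretical guarantees for SAMM}\label{sec:theory}

\subsection{The algorithm}

Let $\bar m=3\vee m$ and $\bar d=4\vee d$, and fix $C_0>0$. The parameters of \cite{DJS} are
\[
\rho_k=e^{-(k-1)/(2\bar m)},\qquad h_k=C_0\,n^{-1/\bar d}\,e^{(k-1)/(2\bar d)} .
\]
Start from $A_0=0$. At step $k$, compute the vectors $\hat\beta_{k,\ell}$ from \eqref{fit} and \eqref{beta} with $(A,h,\rho)=(A_{k-1},h_k,\rho_k)$, and let $A_k$ solve \eqref{minmax}. The last step $k(n)$ is the largest $k$ with $\rho_k\ge n^{-1/\bar m}$ and $h_k\le2\sqrt d$. The output $\widehat\Pi_n$ is the orthogonal projector onto the span of $m$ leading eigenvectors of $A_{k(n)}$.

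Since $h_k^{\bar d}\rho_k^{\bar m}=C_0^{\bar d}/n$, the stopping rule selects the last $k$ with $h_k\le C_0\wedge2\sqrt d$. Hence, for large $n$,
\begin{equation}\label{sched}
2\le k(n)\le1+2\log n,\qquad (1\wedge C_0)\,e^{-1/(2\bar d)}\le h_{k(n)}\le2\sqrt d,\qquad \rho_{k(n)}\asymp n^{-1/\bar m}.
\end{equation}
Moreover, $\rho_kh_k$ decreases in $k$, because $\bar m<\bar d$.

\subsection{Assumptions}

Let $P_1=I$ and $P_k=(I+\rho_k^{-2}\Pi^*)^{-1/2}$ for $k\ge2$. In both cases
\begin{equation}\label{P}
P_k=Q+\kappa_k\Pi^*,\qquad \rho_k/\sqrt2\le\kappa_k\le\rho_k\le 1 .
\end{equation}
Suppressing $k$, put $Z_{ij}=(h_kP_k)^{-1}X_{ij}$ and $\bar Z_{ij}=(1,Z_{ij}^\T)^\T$. For a $d\times d$ matrix $U$, define
\begin{gather*}
w_{ij}(U)=K(Z_{ij}^\T UZ_{ij}),\qquad w'_{ij}(U)=K'(Z_{ij}^\T UZ_{ij}),\\
N_i(U)=\sum_jw_{ij}(U),\qquad V_i(U)=\sum_j\bar Z_{ij}\bar Z_{ij}^\T\,w_{ij}(U).
\end{gather*}

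\begin{description}
\item[(A1)] For all $x,y\in\RR^m$, $|g(y)-g(x)-(y-x)^\T\nabla g(x)|\le C_g|y-x|^2$.
\item[(A2)] There are $\mu_1,\dots,\mu_m\ge0$ and vectors $\bar\beta_1,\dots,\bar\beta_m$ in the convex hull of $\{\pm\beta_\ell\}$ such that $\Pi^*\preceq\sum_s\mu_s\bar\beta_s\bar\beta_s^\T$. We put $\mu^*=\sum_s\mu_s$.
\item[(A3)] For some $\alpha\in(0,1/2]$, let $\alpha_1=0$, $\alpha_k=\alpha$ for $k\ge2$, and $\cU_k=\{U:\|U-I\|_2\le\alpha_k\}$. For all $k\le k(n)$, all $U\in\cU_k$ and all $i,j$,
\[
\|V_i^{-1}\|N_i\le C_V,\qquad \sum_i\frac{w_{ij}}{N_i}\le C_K,\qquad
\sum_i\frac{|w'_{ij}|}{N_i}\le C_{K'},\qquad \sum_j\frac{|w'_{ij}|}{N_i}\le C_w .
\]
The last two inequalities are required only for $k\ge2$.
\item[(A4)] The errors $\eps_i$ are independent $\mathcal N(0,\sigma^2)$ variables, with $\sigma>0$.
\end{description}

These are the assumptions used in \cite{DJS}, less a bound on $|\nabla g|$ that we do not need. Two details of (A3) are written here as they are used there. First, the exponent in $P_k$ is $-1/2$, as in the proofs of \cite{DJS}. Second, the first-step analysis in \cite{DJS} applies (A3) to the spherical weights with which the algorithm starts, and the convention $P_1=I$ records this. The constants for $k=1$ could be larger than the others without affecting $c_0$ below.

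\subsection{Main result}

From now on,
\[
t_n=\sqrt{\log(nL)},\qquad c_0=\bar\psi\sqrt{dC_KC_V}.
\]
The letters $c,C,C_1,C_2,n_0$ denote positive constants that depend only on $d,C_0,\bar\psi$ and the constants in (A1)--(A4). The value of $C$ may change from line to line.

\begin{theorem}\label{thm}
Assume (A1)--(A4). If $n\ge n_0$ and $t_n\le cn^{1/6}$, then for every $z\ge1$,
\[
\Pb\bigg(\delta(\widehat\Pi_n)>\frac{2zc_0\sqrt{\mu^*}\,\sigma}{(1\wedge C_0)\sqrt n}
+C\Big(n^{-2/\bar m}+t_n^2\,n^{-1+1/\bar m}\Big)\bigg)\le Lze^{-\frac{z^2-1}{2}}+\frac1n .
\]
\end{theorem}

The proof in \cite{DJS} takes $C_0=1$ and $h_{k(n)}=1$. Theorem~\ref{thm} gives their constant for every $C_0\ge1$.

\begin{corollary}\label{cor}
Assume (A1)--(A4), $C_0\ge1$ and $n\ge n_0$. Then \eqref{DJS} holds for all $z\ge1/L$, and for all $z>0$ if $m\ge4$. When $t_n\le cn^{1/6}$, one can take $\zeta_n=0$.
\end{corollary}

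\begin{proof}
Suppose $t_n\le cn^{1/6}$. For $z\ge1$ apply the theorem, noting that $-1+1/\bar m\le-2/\bar m$ and $3k(n)-5\ge1$. For $1/L\le z<1$ the right side of \eqref{DJS} exceeds one. If $m\ge4$, inequality \eqref{inv} below and Lemma~\ref{lem:geom}(ii) show that, with probability at least $1-1/n$,
\[
\delta(\widehat\Pi_n)\le C(n^{-2/m}+t_nn^{-1/2})\le Ct_n^2n^{-2/m}.
\]
This covers every $z>0$.

If $t_n>cn^{1/6}$, then $t_nn^{-1/(6\vee m)}>c$, and \eqref{DJS} has no content. Indeed, $\zeta_n$ may then be taken so close to one that the threshold exceeds $\sqrt m$, the largest possible loss.
\end{proof}

Since $\|\widehat\Pi_n-\Pi^*\|_2=\sqrt2\,\delta(\widehat\Pi_n)$, the same bounds apply to the Frobenius error. In particular, for $m\le4$ and $L$ polynomial in $n$, this error is of order $\sqrt{(\log n)/n}$.

\begin{remark}\label{rem:nec}
In \cite{DJS}, \eqref{DJS} is stated for all $z\in(0,2\sqrt{\log(nL)}]$, with no condition on $C_0$. Neither proviso of Corollary~\ref{cor} can be dropped. Take $m=L=1$, $f(x)=\Theta^\T x$ and $\psi_1=(1,\dots,1)$, so that $\mu^*=1$. Take any design that satisfies (A3) and $|X_j|\le\lambda$. Then $\widehat\Pi_n$ projects onto the last estimate $\hat\beta$, and its loss is $|Q\hat\beta|/|\hat\beta|$. The Appendix shows that, with probability tending to one, $|\hat\beta|\to1$ and
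\[
Q\hat\beta=\sum_jQb_j\eps_j+o(n^{-1/2}),
\]
where the $b_j=b_{j,1}(I)$ are deterministic. Local linear fits reproduce linear functions, so $\sum_j(v^\T b_j)(v^\T X_j)=1$ for a unit vector $v\perp\cS$. By Cauchy--Schwarz, the Gaussian variable $\sum_jv^\T b_j\eps_j$ has variance at least $\sigma^2/(n\lambda^2)$. The loss therefore stays below the threshold in \eqref{DJS} with probability at most $2zc_0\lambda+o(1)$.

For $\lambda=1$ and a small fixed $z$, this contradicts \eqref{DJS}. It also does so for $z=2$ if the design and $C_0$ are multiplied by a common small factor $\lambda$, which leaves (A3) and $c_0$ unchanged.
\end{remark}

\appendix
\section{Appendix}

Subsection~\ref{ss:step} describes the error of one iteration, and Subsection~\ref{ss:proof} deduces the theorem. They use a maximal inequality (Subsection~\ref{ss:max}), the self-bounding inequality (Subsection~\ref{ss:sdp}) and two elementary lemmas (Subsection~\ref{ss:tech}). These tools do not depend on the first two subsections.

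\subsection{The error of one iteration}\label{ss:step}

The weights in \eqref{fit} at step $k$ are $w_{ij}(U_k)$, where
\begin{equation}\label{U}
U_1=I,\qquad U_k=P_k(I+\rho_k^{-2}A_{k-1})P_k=I+\rho_k^{-2}P_k(A_{k-1}-\Pi^*)P_k\quad(k\ge2).
\end{equation}
Let $J:\RR^{d+1}\to\RR^d$ delete the first coordinate. For $U\in\cU_k$, set
\[
a_{ij}(U)=JV_i(U)^{-1}\bar Z_{ij}w_{ij}(U),\qquad
b_{j,\ell}(U)=\frac1{nh_k}\sum_i\psi_{\ell,i}\,a_{ij}(U),\qquad
\xi_{k,\ell}(U)=\sum_jb_{j,\ell}(U)\,\eps_j .
\]
The functions $a_{ij}$ and $b_{j,\ell}$ are deterministic.

\begin{proposition}\label{prop:step}
Assume (A1), (A3) and (A4), and let $k\le k(n)$.
\begin{enumerate}
\item[(i)] If $U_k\in\cU_k$, then $|P_k(\hat\beta_{k,\ell}-\beta_\ell)-\xi_{k,\ell}(U_k)|\le C\rho_k^2h_k$ for all $\ell$.
\item[(ii)] For every orthogonal projector $R$, $\ \E|R\,\xi_{k,\ell}(I)|^2\le\dfrac{\tr R}{d}\cdot\dfrac{c_0^2\sigma^2}{nh_k^2}$.
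\item[(iii)] Fix $r\in[0,\alpha_k]$. With probability at least $1-n^{-2}$, for all $\ell$ and all $U$ with $\|U-I\|_2\le r$,
\[
|\xi_{k,\ell}(I)|\le\frac{Ct_n}{h_k\sqrt n},\qquad
|\xi_{k,\ell}(U)-\xi_{k,\ell}(I)|\le\frac{Crt_n}{h_k\sqrt n}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $h,\rho,P$ for $h_k,\rho_k,P_k$. On $\cU_k$ we have $Z^\T UZ\ge|Z|^2/2$ for every $Z$. Hence
\begin{equation}\label{supp}
|Z_{ij}|^2\le2\quad\text{and}\quad|\bar Z_{ij}|^2\le3\qquad\text{whenever }w_{ij}\ne0\text{ or }w'_{ij}\ne0 .
\end{equation}

(i) Since $X_{ij}=hPZ_{ij}$, the normal equations give $hP\,\widehat{\nabla f}(X_i)=\sum_ja_{ij}Y_j$, with $a_{ij}$ evaluated at $U_k$. Write
\[
f(X_j)=f(X_i)+(hP\nabla f(X_i))^\T Z_{ij}+r_{ij}.
\]
The fit reproduces affine functions, so
\[
P\big(\widehat{\nabla f}(X_i)-\nabla f(X_i)\big)=h^{-1}\sum_ja_{ij}(r_{ij}+\eps_j).
\]
If $w_{ij}\neq0$, then (A1), \eqref{P} and \eqref{supp} give $|r_{ij}|\le C_g|\Pi^*X_{ij}|^2\le2C_g\rho^2h^2$. Also $|a_{ij}|\le\sqrt3\,C_Vw_{ij}/N_i$, so $\sum_j|a_{ij}|\le\sqrt3\,C_V$. Multiplying by $\psi_{\ell,i}/n$ and summing over $i$ proves (i).

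(ii) At $U=I$, Cauchy--Schwarz and $\sum_iw_{ij}/N_i\le C_K$ give
\[
|Rb_{j,\ell}|^2\le\frac{\bar\psi^2C_K}{n^2h^2}\sum_iN_i\,w_{ij}\,|RJV_i^{-1}\bar Z_{ij}|^2 .
\]
Now sum over $j$, using
\[
\sum_jw_{ij}|RJV_i^{-1}\bar Z_{ij}|^2=\tr(RJV_i^{-1}J^\T R)\le C_V\tr R/N_i .
\]

(iii) Let $p=2d^2+\log(2Ln^2)$, so that $p\le Ct_n^2$. By (ii), Lemma~\ref{lem:gauss} and Markov's inequality for the $p$th moment, the first bound fails for a given $\ell$ with probability at most $e^{-p}$.

For the second bound we may assume $r>0$, and so $k\ge2$. By (A3) the $w'_{ij}$ are bounded on $\cU_k$. The weights, and with them the $b_{j,\ell}$, are therefore Lipschitz there. Let $\partial$ be the derivative in one entry of $U$. By \eqref{supp} and (A3), almost everywhere,
\[
|\partial w_{ij}|\le2|w'_{ij}|,\qquad \|\partial V_i\|\le6C_wN_i .
\]
Consequently
\[
|\partial a_{ij}|=\big|JV_i^{-1}\bar Z_{ij}\,\partial w_{ij}-JV_i^{-1}(\partial V_i)V_i^{-1}\bar Z_{ij}w_{ij}\big|
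\le C\,\frac{|w'_{ij}|+w_{ij}}{N_i}.
\]
Summing over $i$ gives $|\partial b_{j,\ell}|\le C/(nh)$. Proposition~\ref{prop:max} thus applies with $q=d^2$ and $v=C/(h\sqrt n)$, and the second bound also fails with probability at most $e^{-p}$. Finally, $2Le^{-p}\le n^{-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}\label{ss:proof}

Put
\[
\eta_k=\rho_kh_k+\frac{t_n}{\rho_kh_k\sqrt n}.
\]
By \eqref{sched} and the monotonicity of $\rho_kh_k$, we have $\eta_k\le h_1+Ct_nn^{-1/6}$ for all $k\le k(n)$. Choosing $c$ small and $n_0$ large, we can therefore make all the $\eta_k$ smaller than any prescribed constant.

Let $\Omega$ be the event that the bounds of Proposition~\ref{prop:step}(iii) hold with $r=\alpha_k$ for every $k\le k(n)$, and also with $k=k(n)$ and one deterministic radius $r_n\le\alpha$ chosen below. Then $\Pb(\Omega^c)\le(k(n)+1)/n^2\le1/n$. We work on $\Omega$.

\medskip\noindent\emph{The iterations stay in the ball.}
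Suppose $U_k\in\cU_k$, as is the case for $k=1$. Parts (i) and (iii) of Proposition~\ref{prop:step} give
\[
\max_\ell|P_k(\hat\beta_{k,\ell}-\beta_\ell)|\le C_1\Big(\rho_k^2h_k+\frac{t_n}{h_k\sqrt n}\Big)=C_1\rho_k\eta_k .
\]
By \eqref{P}, the errors in Proposition~\ref{prop:sdp} satisfy $e_\perp\le C_1\rho_k\eta_k$ and $e_\parallel\le\sqrt2\,C_1\eta_k$. As $\eta_k$ is small, $\sqrt{\mu^*}\,e_\parallel\le1/2$, and that proposition yields
\begin{equation}\label{inv}
\delta(A_k)\le4\sqrt{\mu^*}\,C_1\,\rho_k\eta_k .
\end{equation}
Since $\rho_{k+1}\ge e^{-1/6}\rho_k$, formula \eqref{U} and Lemma~\ref{lem:geom}(i) give
\[
\|U_{k+1}-I\|_2\le\frac{\delta(A_k)^2}{\rho_{k+1}^2}+\frac{\sqrt2\,\delta(A_k)}{\rho_{k+1}}\le C_2\eta_k\le\alpha .
\]
By induction, $U_k\in\cU_k$ and \eqref{inv} hold for every $k\le k(n)$. The constants $C_1,C_2$ depend neither on $k$ nor on $r_n$. We set $r_n=C_2\eta_{k(n)-1}$, so that $\|U_{k(n)}-I\|_2\le r_n\le C\eta_{k(n)}$.

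\medskip\noindent\emph{The last iteration.}
Take $k=k(n)$, drop this index, and let $\Xi=\max_\ell|Q\xi_\ell(I)|$. Use Proposition~\ref{prop:step} again, now with the radius $r_n$. Since $QP=Q$ and $t_n/(h\sqrt n)\le\rho\eta$,
\[
e_\perp\le\Xi+C\rho^2h+\frac{Cr_nt_n}{h\sqrt n}\le\Xi+C(\rho^2+\rho\eta^2).
\]
By \eqref{inv} and $e_\parallel\le C\eta$, both $\delta(A)e_\parallel$ and $\delta(A)^3$ are at most $C\rho\eta^2$. Lemma~\ref{lem:geom}(ii) and Proposition~\ref{prop:sdp} now give
\[
\delta(\widehat\Pi_n)\le\delta(A)+\delta(A)^3\le2\sqrt{\mu^*}\,\Xi+C(\rho^2+\rho\eta^2)
\le2\sqrt{\mu^*}\,\Xi+C\Big(\rho^2+\frac{t_n^2}{n\rho}\Big).
\]
As $\rho\asymp n^{-1/\bar m}$, the last term is the remainder in the theorem.

It remains to bound $\Xi$. We have $\tr Q/d=1-m/d\le e^{-1/\bar d}$. Together with \eqref{sched} and Proposition~\ref{prop:step}(ii), this gives
\[
\E|Q\xi_\ell(I)|^2\le\frac{c_0^2\sigma^2}{(1\wedge C_0)^2\,n}.
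\]
Lemma~\ref{lem:gauss} and a union bound over $\ell$ complete the proof. \qed

\subsection{A maximal inequality by averaging}\label{ss:max}

\begin{proposition}\label{prop:max}
Let $B\subset\RR^q$ be a ball of radius $r$, and let $b_1,\dots,b_n:B\to\RR^d$ be Lipschitz, with $\sigma^2\sum_j\|\nabla b_j\|_2^2\le v^2$ almost everywhere. Put $\xi=\sum_jb_j\eps_j$. Under (A4), for every $p\ge2q$,
\[
\Pb\Big(\sup_{u,u'\in B}|\xi(u)-\xi(u')|>8e\,rv\sqrt p\Big)\le e^{-p}.
\]
\end{proposition}

\begin{proof}
Fix the errors. Let $W$ be uniform on $B$, and put $\Lambda=(\E_W\|\nabla\xi(W)\|_2^p)^{1/p}$. For $u\in B$ and $s\in(0,1]$, the point $u+s(W-u)$ is uniform on a subset of $B$ of relative volume $s^q$. By H\"older's inequality,
\[
\E_W\|\nabla\xi(u+s(W-u))\|_2\le s^{-q/p}\Lambda\le s^{-1/2}\Lambda .
\]
By Fubini's theorem, for almost every $W$ the Lipschitz map $\xi$ is differentiable at almost every point of the segment from $u$ to $W$. Integrating along this segment gives
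\[
|\xi(u)-\E_W\xi(W)|\le2r\int_0^1s^{-1/2}\Lambda\,ds=4r\Lambda .
\]
The supremum is thus at most $8r\Lambda$. For almost every $u$, the matrix $\nabla\xi(u)$ is centered Gaussian with $\E\|\nabla\xi(u)\|_2^2\le v^2$. Lemma~\ref{lem:gauss} gives $\E\Lambda^p\le(v\sqrt p)^p$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{A self-bounding inequality for the solution of (\ref{minmax})}\label{ss:sdp}

\begin{proposition}\label{prop:sdp}
Assume (A2). Let $A$ solve \eqref{minmax} for arbitrary vectors $\hat\beta_\ell$, and put
\[
e_\perp=\max_\ell|Q(\hat\beta_\ell-\beta_\ell)|,\qquad e_\parallel=\max_\ell|\Pi^*(\hat\beta_\ell-\beta_\ell)| .
\]
Then $\delta(A)\le\sqrt{\mu^*}\,\big(2e_\perp+\delta(A)\,e_\parallel\big)$.
\end{proposition}

\begin{proof}
Let $S=(I-A)^{1/2}$, so that $\|S\|\le1$ and $\|S\Pi^*\|\le\delta(A)$. Since $\Pi^*$ is feasible and $Q\beta_\ell=0$, we have $\max_\ell|S\hat\beta_\ell|\le\max_\ell|Q\hat\beta_\ell|=e_\perp$. Hence
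\[
|S\beta_\ell|\le|S\hat\beta_\ell|+|SQ(\hat\beta_\ell-\beta_\ell)|+|S\Pi^*(\hat\beta_\ell-\beta_\ell)|\le2e_\perp+\delta(A)\,e_\parallel .
\]
By convexity the same bound holds for each $|S\bar\beta_s|$. Finally, (A2) gives $\delta(A)^2=\tr S\Pi^*S\le\sum_s\mu_s|S\bar\beta_s|^2$.
\end{proof}

\subsection{Technical lemmas}\label{ss:tech}

\begin{lemma}\label{lem:geom}
Let $A\in\cA$ and $\delta=\delta(A)$.
\begin{enumerate}
\item[(i)] If $P=Q+\kappa\Pi^*$ with $0\le\kappa\le1$, then $\|P(A-\Pi^*)P\|_2\le\delta^2+\sqrt2\,\kappa\delta$.
\item[(ii)] If $\delta^2\le1/2$ and $\Pi$ projects onto $m$ leading eigenvectors of $A$, then $\delta(\Pi)\le\delta+\delta^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\tr A^2\le\tr A\le m$ and $\tr A\Pi^*=m-\delta^2$ we get
\[
\|QAQ\|_2\le\tr QAQ\le\delta^2,\qquad\|A-\Pi^*\|_2^2\le2\delta^2 .
\]
Write $A-\Pi^*$ in blocks along $\cS\oplus\cS^\perp$. Multiplication by $P$ on both sides leaves the block $QAQ$ unchanged and multiplies the other three by $\kappa$ or $\kappa^2$. This proves (i).

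By the Courant--Fischer formula, the $(m+1)$th largest eigenvalue of $A$ is at most $\|QAQ\|\le\delta^2$. Thus $I-A\succeq(1-\delta^2)(I-\Pi)$, and $\delta(\Pi)\le\delta/\sqrt{1-\delta^2}\le\delta+\delta^3$.
\end{proof}

The last lemma is standard; its tail bound is the one that \cite{DJS} takes from \cite{HJS}.

\begin{lemma}\label{lem:gauss}
Let $G$ be a centered Gaussian vector with $\E|G|^2\le v^2$. Then $\E|G|^p\le(v\sqrt p)^p$ for $p\ge2$, and $\Pb(|G|>zv)\le ze^{-(z^2-1)/2}$ for $z\ge1$.
\end{lemma}

\begin{proof}
In distribution, $|G|^2/v^2=\sum_i\lambda_i\gamma_i^2$, where the $\gamma_i$ are standard normal, $\lambda_i\ge0$ and $\sum_i\lambda_i\le1$. By Jensen's inequality, $\E\phi(|G|^2/v^2)\le\E\phi(\gamma_1^2)$ for every convex nondecreasing $\phi$. The choice $\phi(x)=x^{p/2}$ gives the first claim, since $\E|\gamma_1|^p\le p^{p/2}$. For the second, take $\phi(x)=e^{(1-z^{-2})x/2}$, for which $\E\phi(\gamma_1^2)=z$, and apply Markov's inequality.
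\end{proof}

\end{document}
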